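\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathbf C}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The kinetic wave equation for a random matrix model]{A short derivation of the kinetic wave equation for a nonlinear random matrix model}
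\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubach, Germain, and Harrop-Griffiths showed that a cubic Schr\"odinger system
whose linear part is a GUE matrix follows the kinetic wave equation, to leading
order, up to times $T_{\kin}^{2/3-}$. We give a short proof of their theorem, on
the same range of parameters and with a slightly smaller remainder. It uses
neither Feynman diagrams nor Weingarten calculus. We estimate one random
operator, by integrating by parts on the unitary group, and control the
nonlinear terms using permutation symmetry and hypercontractivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wave turbulence, with and without diagrams}
Wave turbulence theory predicts that, in a large system of weakly interacting
waves, the mean energies of the modes obey a kinetic equation \cite{ZLF}. For the
nonlinear Schr\"odinger equation, this picture was justified at equilibrium in
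\cite{LS}, on subkinetic timescales in \cite{BGHS,CG,DH1}, and on the kinetic
timescale in \cite{DH2}. All of these works expand the solution in Feynman
diagrams.

Dubach, Germain, and Harrop-Griffiths \cite{DGH} obtained a result of this type
with the Laplacian replaced by a random matrix. They combine Feynman diagrams
with a graphical form of the Weingarten calculus to bound high moments of every
Duhamel iterate, and of the linearization about their sum. We know of no other
proof of their theorem.

Diagrams have recently been avoided in two related problems. For the linear
Schr\"odinger equation with a random potential, Black, Drogin, and Hern\'andez
\cite{BDH} bound the first term of the Dyson series by the noncommutative
Khintchine inequality, and deduce bounds on the other terms from it. Alama
Bronsard, Hern\'andez, and Staffilani \cite{AHS} extend this method to the
Benjamin--Ono equation, whose integrability gives a formula for the solution in
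terms of linear operators. In this article we show that the theorem of
\cite{DGH} also follows from a single operator bound, with no need for such a
formula.

\subsection{The model and its kinetic limit}
Set $d=2N+1$ and index $\C^d$ by $\{-N,\dots,N\}$. We write
$\ip xy=\sum_k\bar x_ky_k$ and $|x|^2=\ip xx$. Let $\Lambda=\diag(\lambda_k)$,
where $\lambda_{-N}\le\dots\le\lambda_N$ are the eigenvalues of a $d\times d$ GUE
matrix with entries of variance $1/d$. Let $\Psi=(\psi_{jk})$ be an independent
Haar-distributed element of $\U(d)$, so that $\Psi\Lambda\Psi^*$ is again a GUE
matrix. In the eigenbasis of this matrix, the model of \cite{DGH} reads
\begin{equation}\label{NLS}
i\dot a=\Lambda a+\frac{\mu^2}N\,\Psi^*\bigl(\Psi a\odot\overline{\Psi a}\odot\Psi a\bigr),
\qquad a_k(0)=A(\tfrac kN),
\end{equation}
where $\odot$ is the entrywise product and $A\in C^1([-1,1];\C)$. Solutions are
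global because $|a|$ is conserved.

Let $d\sigma=\frac1{2\pi}(4-E^2)_+^{1/2}\,dE$ be the semicircle law, and define
$\nu\colon[-1,1]\to[-2,2]$ by $\int_0^{\nu(k)}d\sigma=k/2$. The kinetic wave
equation is $\partial_t\rho=\cC[\rho]$, where
\begin{multline*}
\cC[\rho](k)=\frac\pi2\int_{[-1,1]^3}\delta\bigl(\nu(k)-\nu(\ell)+\nu(m)-\nu(n)\bigr)\\
\times\rho(k)\rho(\ell)\rho(m)\rho(n)
\Bigl[\tfrac1{\rho(k)}-\tfrac1{\rho(\ell)}+\tfrac1{\rho(m)}-\tfrac1{\rho(n)}\Bigr]\,d\ell\,dm\,dn,
\end{multline*}
and the second line is understood as a cubic polynomial in $\rho$.

\subsection{Timescales and parameter ranges}
The strength of the nonlinearity and the kinetic time are
\[
g=\mu^2/N\qquad\text{and}\qquad T_{\kin}=g^{-2}=N^2/\mu^4.
\]
Gronwall's inequality loses control of \eqref{NLS} at times of order $1/g$. To go
further, one uses oscillations in time, which make the nonlinear correction to
the free solution of size $g\sqrt t$ rather than $gt$. This correction changes
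the potential in \eqref{NLS} by about $g^2\sqrt t$. The change can be treated
with no further cancellation as long as $g^2t^{3/2}\ll1$. This is exactly the
range $t\ll T_{\kin}^{2/3}$ of \cite{DGH}.

\subsection{The main result}
The following is \cite[Theorem~1.1]{DGH}, where it is stated with
$N^{-\epsilon/4}$ in place of $N^{-\epsilon/2}$.

\begin{theorem}\label{t:main}
Fix $\frac14<\beta<\frac12$, $A\in C^1[-1,1]$, and $\epsilon>0$. Let $a$ solve
\eqref{NLS} with $\mu=N^\beta$. If $N^\epsilon\le t\le N^{-\epsilon}T_{\kin}^{2/3}$,
then
\begin{equation}\label{Result}
\E|a_k(t)|^2=|A(\tfrac kN)|^2+\frac t{T_{\kin}}\,\cC\bigl[|A|^2\bigr](\tfrac kN)+R_k(t),
\end{equation}
where
\[
\frac1N\|R(t)\|_{\ell^1}\lesssim_{A,\epsilon}N^{-\epsilon/2}\,\frac t{T_{\kin}}.
\]
\end{theorem}

The proof rests on two observations. First, after a suitable Wick ordering, the
quartic part of the Hamiltonian is an eigenfunction of the Laplacian on $\U(d)$.
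One integration by parts then bounds the linearization about the free solution.
The Hamiltonian is also harmonic on $\C^d$, which determines its covariance and
hence the collision operator. Second, the Picard iterates are polynomials in
$\Psi$, and their coordinates in the physical basis are identically distributed.
By hypercontractivity, an $\ell^2$ bound on an iterate therefore implies the
corresponding $\ell^\infty$ bound. This closes the iteration without expanding
any iterate beyond the second.

Several ingredients come from earlier work. Wick ordering, the use of eigenvalue
rigidity, and the scheme of an approximate solution followed by a contraction
argument are as in \cite{DGH}; see also \cite{CG,DH1}. The idea of proving a
square-root gain for one operator and propagating it by dyadic subdivision is
from \cite{BDH}. We implement it with Young's inequality \cite{Young}, which was
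used for dispersive equations in \cite{Gub,ChG}. The trace computation in
Section~\ref{s:lin} is a standard proof of the noncommutative Khintchine
inequality \cite{LP}, in the form given for diffusions by Huang and Tropp
\cite{HT}. We quote three results without proof: eigenvalue rigidity \cite{EYY},
the logarithmic Sobolev inequality on $\U(d)$ \cite{MM}, and Gross's theorem
\cite{Gross}. No estimate from \cite{DGH} is used.

In Section~\ref{s:P} we reduce Theorem~\ref{t:main} to three propositions.
Section~\ref{s:RM} contains the random matrix tools. The propositions are then
proved in Sections~\ref{s:LOT}, \ref{s:app}, and \ref{s:lin}.

\section{Statement of the main estimates and proof of Theorem~\ref{t:main}}\label{s:P}

\subsection{Parameters and conventions}
We fix $t$ as in the theorem and work on the time interval $[0,t]$. Implicit
constants may depend on $A$ and $\epsilon$. Since $T_{\kin}\le N$, we have
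\[
t\le N^{2/3-\epsilon},\qquad \epsilon\le\tfrac13,\qquad g^2t\ge N^{-1}.
\]
From $g\le(N^\epsilon t)^{-3/4}$ and $t\ge N^\epsilon$, we also have
$g\sqrt t\le N^{-\epsilon}$ and $g^2t^{3/2}\le N^{-3\epsilon/2}$. We set
\[
\alpha=\tfrac12+\tfrac\epsilon{10},\qquad\eta=gt^\alpha,\qquad\theta=\eta+gt\eta,
\]
so that
\begin{equation}\label{params}
N^{-1/2}\le\eta\le\theta\le2N^{-9\epsilon/10}
\qquad\text{and}\qquad\theta\eta^2\le2N^{-7\epsilon/10}g^2t.
\end{equation}

We call the spectrum $\lambda$ \emph{regular} if
\begin{equation}\label{regular}
\sup_{E\in\R}\Bigl|\tfrac1d\#\{k:\lambda_k\le E\}-\sigma((-\infty,E])\Bigr|\le N^{-2/3},
\qquad\max_k\bigl|\lambda_k-\nu(\tfrac kN)\bigr|\le N^{-1/2}.
\end{equation}
By \cite[Theorem~2.2]{EYY}, for any $\delta,D>0$ these two quantities are at most
$N^{-1+\delta}$ and $N^{-2/3+\delta}$, respectively, outside an event of
probability $O_{\delta,D}(N^{-D})$. (The quantiles used there differ from
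$\nu(k/N)$ by $O(N^{-2/3})$.) So $\lambda$ is regular with probability
$1-O(N^{-2})$. Until the last paragraph of this section, and in all later
sections, \emph{$\lambda$ is a fixed regular spectrum and $\E$ is the expectation
over $\Psi$}.

Following \cite{EKYY}, we write $X\prec Y$ if
$\mathbb P[X>N^\delta Y]=O_{\delta,D}(N^{-D})$ for all $\delta,D>0$. The
constants are uniform in $t$, $\lambda$, and any deterministic vectors, indices,
or times on which $X$ depends. This relation is preserved by sums, by products,
and by maxima over $N^{O(1)}$ terms. If $X\prec Y$, where $0\le X\lesssim N^C$ and
$Y\gtrsim N^{-C}$ is deterministic, then $\E X^p\lesssim_{p,\delta}N^\delta Y^p$
for all $p,\delta>0$.

\subsection{Wick ordering}
For $x\in\C^d$, define
\[
h(x)=\frac d2\sum_j|(\Psi x)_j|^4-\frac d{d+1}|x|^4,\qquad h_s(x)=h(e^{-is\Lambda}x).
\]
Let $b=d^{-1/2}a(0)$, so that $|b|\lesssim1$. Define the correction $w$ by
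\[
b+w(s)=d^{-1/2}e^{ics}e^{is\Lambda}a(s),\qquad c=\tfrac{2gd}{d+1}|b|^2.
\]
Then $|a_k|^2=d\,|b_k+w_k|^2$. By conservation of $|a|$, equation \eqref{NLS}
becomes $i\dot w=g\,\bar\partial h_s(b+w)$, where
$\bar\partial=(\partial/\partial\bar x_k)_k$.

Let $B_s$ be the symmetric real $4$-linear form on $\C^d$ with
$B_s(x,x,x,x)=2g\,h_s(x)$. Define the symmetric real trilinear map $\cN_s$ by
\[
\Re\ip{x'}{i\cN_s(x,y,z)}=B_s(x',x,y,z)\qquad\text{for all }x'\in\C^d.
\]
Then $\cN_s(x,x,x)=-ig\,\bar\partial h_s(x)$, and $w$ is the unique continuous
solution of
\begin{equation}\label{Duhamel}
w=\Phi(w),\qquad\text{where}\quad\Phi(y)(s)=\int_0^s\cN_r\bigl(b+y(r),b+y(r),b+y(r)\bigr)\,dr.
\end{equation}
We write $w_1=\Phi(0)$ for the first iterate.

\subsection{The norms}
For a path $y\colon[0,t]\to\C^d$, we set $\wt y(s)=\Psi e^{-is\Lambda}y(s)$ and
\[
M(y)=\sqrt d\,\sup_{s}\max_j|\wt y_j(s)|,\qquad
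\|y\|_\alpha=\sup_{0\le r<s\le t}\Bigl(\frac t{s-r}\Bigr)^\alpha|y(s)-y(r)|.
\]
Vectors are regarded as constant paths. We also use $\|\cdot\|_\alpha$ for paths
of operators, measured in the operator norm. Note that
$\sup|y|\le M(y)\le\sqrt d\sup|y|$ and $\|\int_0^\cdot y\|_\alpha\le t\sup|y|$. If
$y(0)=0$, then also $\sup|y|\le\|y\|_\alpha$.

Let $\omega$ be the symmetric real $4$-linear form on $\C$ with
$\omega(z,z,z,z)=|z|^4$. It is the average of $\Re(\bar z_1z_2)\Re(\bar z_3z_4)$
over permutations of the arguments, so $|\omega|\le|z_1z_2z_3z_4|$. We have
\begin{equation}\label{B}
B_s(x',x,y,z)=gd\sum_j\omega\bigl(\wt x'_j(s),\wt x_j(s),\wt y_j(s),\wt z_j(s)\bigr)-B^\circ(x',x,y,z),
\end{equation}
where $B^\circ$ does not depend on $\Psi$ and $|B^\circ|\le2g|x'||x||y||z|$. Hence,
for any three paths,
\begin{equation}\label{trivial}
\bigl|\cN_s(x(s),y(s),z(s))\bigr|\le3g\,M(x)M(y)\,|z(s)|.
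\end{equation}

Cancellation in time will be exploited through the following classical bound.

\begin{lemma}[Young's inequality]\label{l:Young}
Let $K$ be a $C^1$ path of linear maps between two Euclidean spaces, and let $y$
be a path in the first space with $y(0)=0$. Then
\[
\Bigl\|\int_0^\cdot\dot K(r)y(r)\,dr\Bigr\|_\alpha\lesssim_\alpha\|K\|_\alpha\|y\|_\alpha.
\]
\end{lemma}

\begin{proof}
Assume that $\|K\|_\alpha=\|y\|_\alpha=1$, and take an interval of length
$\ell t$ in $[0,t]$. Divide it into $2^n$ equal parts $[s_i,s_{i+1}]$ with
midpoints $s_i'$. The sums $\Sigma_n=\sum_i(K(s_{i+1})-K(s_i))y(s_i)$ converge to
the integral over this interval. They satisfy $|\Sigma_0|\le\ell^\alpha$ and
\[
|\Sigma_{n+1}-\Sigma_n|
=\Bigl|\sum_i\bigl(K(s_{i+1})-K(s_i')\bigr)\bigl(y(s_i')-y(s_i)\bigr)\Bigr|
\le2^n(2^{-n}\ell)^{2\alpha}.
\]
Since $2\alpha>1$ and $\ell\le1$, the integral is $O_\alpha(\ell^\alpha)$.
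\end{proof}

\subsection{The main estimates}
Let $\rho=|A|^2$ and $\rho_k=\rho(k/N)$. Given a deterministic matrix
$Z=\diag(\zeta_k)$ with $\zeta_k\in[-1,1]$, the terms of first and second order in
$g$ in $\ip{b+w(t)}{Z(b+w(t))}$ are
\[
\cI_Z=2\Re\Bigl\langle Zb,\;w_1(t)+3\int_0^t\cN_s(b,b,w_1(s))\,ds\Bigr\rangle+\ip{w_1(t)}{Zw_1(t)}.
\]
Our first estimate, proved in Section~\ref{s:LOT}, identifies their mean.

\begin{proposition}[The leading order terms]\label{p:LOT}
Uniformly in $Z$,
\[
\E\,\cI_Z=\frac{g^2t}d\sum_k\zeta_k\,\cC[\rho](\tfrac kN)+O\bigl(N^{-\epsilon/2}g^2t\bigr).
\]
\end{proposition}

The second is proved in Section~\ref{s:app}.

\begin{proposition}[The correction]\label{p:app}
We have $\|w\|_\alpha+M(w)\prec\eta$ and $\|w-w_1\|_\alpha\prec\theta\eta$.
\end{proposition}

The third is proved in Section~\ref{s:lin}, independently of the other two.

\begin{proposition}[The linear operator]\label{p:lin}
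Let $y,z\in\C^d$ be deterministic, with $|y|,|z|\lesssim1$. Then the real linear
operators $K^{y,z}(s)=\int_0^s\cN_r(y,z,\cdot)\,dr$ satisfy
$\|K^{y,z}\|_\alpha\prec\eta$.
\end{proposition}

\subsection{Proof of Theorem~\ref{t:main}}
Fix $Z$ as above and let $z=Zb$. By \eqref{Duhamel},
\[
\frac1d\sum_k\zeta_k\bigl(|a_k(t)|^2-\rho_k\bigr)=2\Re\ip z{w(t)}+\ip{w(t)}{Zw(t)}
=\cI_Z+\mathcal E_1+6\mathcal E_2+6\mathcal E_3+2\mathcal E_4,
\]
where
\begin{align*}
\mathcal E_1&=\ip{w(t)}{Zw(t)}-\ip{w_1(t)}{Zw_1(t)},&
\mathcal E_2&=\Re\int_0^t\ip z{\cN_s(b,b,w-w_1)}\,ds,\\
\mathcal E_3&=\Re\int_0^t\ip z{\cN_s(b,w,w)}\,ds,&
\mathcal E_4&=\Re\int_0^t\ip z{\cN_s(w,w,w)}\,ds.
\end{align*}
We claim that $|\mathcal E_j|\prec\theta\eta^2$ for each $j$. For $\mathcal E_1$
this is immediate from Proposition~\ref{p:app}. Using also Lemma~\ref{l:Young},
Proposition~\ref{p:lin}, and \eqref{trivial}, we get
\[
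|\mathcal E_2|\lesssim\|K^{b,b}\|_\alpha\|w-w_1\|_\alpha\prec\theta\eta^2,
\qquad|\mathcal E_4|\lesssim gt\,M(w)^3\prec gt\eta^3\le\theta\eta^2.
\]
For $\mathcal E_3$, the bound \eqref{trivial} is too weak once $gt\ge1$. Instead we
use the symmetry of $B_s$ to move the deterministic vector $z$ into the operator:
\[
\Re\ip z{\cN_s(b,w,w)}=B_s(iz,b,w,w)=\Re\ip w{i\dot v},
\qquad\text{where}\quad v(s)=\int_0^s\dot K^{b,iz}(r)w(r)\,dr.
\]
We apply Lemma~\ref{l:Young} to the path of functionals $x\mapsto\Re\ip x{iv(s)}$,
and then to $K^{b,iz}$. This gives
\[
|\mathcal E_3|\lesssim\|v\|_\alpha\|w\|_\alpha\lesssim\|K^{b,iz}\|_\alpha\|w\|_\alpha^2\prec\eta^3\le\theta\eta^2,
\]
which proves the claim.

Since $|w|\le2|b|$, the bound \eqref{trivial} shows that
$|\mathcal E_j|\lesssim N^C$ for every $\Psi$. Therefore, by \eqref{params},
\[
\E|\mathcal E_j|\lesssim N^{\epsilon/5}\theta\eta^2\lesssim N^{-\epsilon/2}g^2t.
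\]
Let $R^\lambda_k$ be the remainder in \eqref{Result} when the expectation is taken
over $\Psi$ alone. It does not depend on $\Psi$, so we may choose
$\zeta_k=\operatorname{sgn}R^\lambda_k$. Proposition~\ref{p:LOT} then yields
$\frac1d\|R^\lambda\|_{\ell^1}\lesssim N^{-\epsilon/2}g^2t$.

Finally, we average over $\lambda$. The function $\cC[\rho]$ is bounded (see
\eqref{G} below) and $|a|$ is conserved, so $\frac1d\|R^\lambda\|_{\ell^1}\lesssim1$
for every $\lambda$. The spectra that are not regular thus contribute $O(N^{-2})$.
This is acceptable because $g^2t\ge N^{-1}$. \qed

\section{Random matrix estimates}\label{s:RM}

\subsection{Polynomials on the unitary group}
Let $E_{jk}$ be the matrix units. Throughout, $X$ ranges over the orthonormal
basis
\[
iE_{jj},\qquad\tfrac1{\sqrt2}(E_{jk}-E_{kj}),\qquad\tfrac i{\sqrt2}(E_{jk}+E_{kj})\qquad(j<k)
\]
of the skew-Hermitian matrices. It satisfies $\sum_XX^*X=d\,\mathrm{Id}$. We set
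$\partial_Xf(\Psi)=\frac{d}{d\tau}f(e^{\tau X}\Psi)|_{\tau=0}$. The Laplacian on
$\U(d)$ is $\Delta=\sum_X\partial_X^2$, and invariance of the Haar measure gives
$\E[f_1\Delta f_2]=-\sum_X\E[\partial_Xf_1\,\partial_Xf_2]$.

By \cite[Appendix]{MM}, there is an absolute constant $C$ such that
\[
\E[f^2\log f^2]-\E[f^2]\log\E[f^2]\le\frac Cd\sum_X\E(\partial_Xf)^2
\]
for smooth real $f$. By Gross's theorem \cite{Gross}, this implies
hypercontractivity: for another absolute constant $C$ and all $p\ge2$,
\begin{equation}\label{hyper}
\|e^{\tau\Delta}f\|_{L^p}\le\|f\|_{L^2}\qquad\text{when}\quad\tau=Cd^{-1}\log p.
\end{equation}
We record the usual consequence for polynomials.

\begin{lemma}\label{l:poly}
If $P$ is a polynomial of degree at most $n$ in the entries of $\Psi$ and
$\bar\Psi$, then $\|P\|_{L^p}\lesssim_{n,p}\|P\|_{L^2}$ for all $p\ge2$, uniformly
in $d$.
\end{lemma}

\begin{proof}
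A monomial of degree $m$ is an entry of a tensor product $\Pi$ of $m$ matrices,
each equal to $\Psi$ or $\bar\Psi$. We have $\partial_X\Pi=\Pi_X\Pi$, where $\Pi_X$
is a sum of $m$ terms, each given by $X$ or $\bar X$ acting on one factor. Thus
$-\Delta\Pi=Q\Pi$ with $Q=\sum_X\Pi_X^*\Pi_X$, and the Cauchy--Schwarz inequality
gives $0\le Q\le m^2d$. Diagonalizing $Q$, we see that $P$ is a sum of
eigenfunctions of $-\Delta$ with eigenvalues in $[0,n^2d]$. Hence
$P=e^{\tau\Delta}f$ with $\|f\|_{L^2}\le e^{\tau n^2d}\|P\|_{L^2}$, and we apply
\eqref{hyper}.
\end{proof}

We call a random $C^1$ path $y\colon[0,t]\to\C^d$ \emph{admissible} if, for some
$n$ independent of $N$:
\begin{itemize}
\item each $y_k(s)$ is a polynomial of degree at most $n$ in the entries of $\Psi$
and $\bar\Psi$;
\item $y$ is unchanged when the rows of $\Psi$ are permuted;
\item $|y|+|\dot y|\lesssim N^n$ for every $\Psi$.
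\end{itemize}

\begin{lemma}[Delocalization]\label{l:deloc}
Let $y$ be admissible and let $Y\ge N^{-1}$ be deterministic. If
$\sup_s|y(s)|\prec Y$, then $M(y)\prec Y$. In particular, $M(y)\prec1$ for every
deterministic vector $y$ with $|y|\lesssim1$.
\end{lemma}

\begin{proof}
Fix $s$. Permuting the rows of $\Psi$ preserves the Haar measure and permutes the
coordinates of $\wt y(s)$. These coordinates therefore have the same law, and
\[
d\,\E|\wt y_j(s)|^2=\E|y(s)|^2\lesssim_\delta N^\delta Y^2\qquad\text{for all }\delta>0.
\]
They are polynomials of degree at most $n+1$, so Lemma~\ref{l:poly} and Markov's
inequality give $\sqrt d\,|\wt y_j(s)|\prec Y$. Take the maximum over $j$ and over
$s\in N^{-n-2}\mathbb Z\cap[0,t]$. This suffices, because
$|\frac d{ds}\wt y|\lesssim N^n$.
\end{proof}

\subsection{The Wick ordered Hamiltonian}
The constant $\frac d{d+1}$ in the definition of $h$ is chosen to make the
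following identities exact.

\begin{lemma}\label{l:h}
For all $x,y\in\C^d$ we have
\begin{equation}\label{eigen}
\Delta h(x)=-4(d+1)h(x),
\end{equation}
so that $\E h(x)=0$. Moreover, with $\xi=\ip yx$,
\begin{equation}\label{cov}
\E\bigl[h(x)h(y)\bigr]=\frac d{(d+1)(d+3)}
\Bigl[|\xi|^4-\frac{4|\xi|^2|x|^2|y|^2}{d+2}+\frac{2|x|^4|y|^4}{(d+1)(d+2)}\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\Psi x$, so that $\partial_Xv=Xv$. Summing over the basis gives
\[
\Delta|v_j|^2=2|x|^2-2d|v_j|^2,\qquad
\sum_X\bigl(\partial_X|v_j|^2\bigr)^2=2|v_j|^2\bigl(|x|^2-|v_j|^2\bigr).
\]
Hence $\Delta|v_j|^4=8|x|^2|v_j|^2-4(d+1)|v_j|^4$. Summing over $j$ proves
\eqref{eigen}.

Both sides of \eqref{cov} are homogeneous of degree $4$ in $y$, and are invariant
under $(x,y)\mapsto(Ux,Uy)$ for $U\in\U(d)$. So we may take $y$ to be the basis
vector $e_0$. The left side is then a homogeneous quartic polynomial in $x$ that
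is invariant under $\U(1)\times\U(d-1)$. It therefore has the form
\[
c_0|x_0|^4+c_1|x_0|^2|x|^2+c_2|x|^4.
\]
The operator $\sum_k\partial_{x_k}\partial_{\bar x_k}$ maps
$\sum_j|(\Psi x)_j|^4$ to $4|x|^2$ and $|x|^4$ to $2(d+1)|x|^2$, so it annihilates
$h$. Applying it to the polynomial above gives
\[
4c_0+(d+2)c_1=0,\qquad c_1+2(d+1)c_2=0.
\]
This proves \eqref{cov} up to a constant factor. To find the factor, take $x=e_0$.
Then $v$ is uniform on the unit sphere, so $\E|v_j|^4=\frac2{d(d+1)}$ and
\[
\E|v_j|^8=6\,\E|v_j|^4|v_k|^4=\frac{24}{d(d+1)(d+2)(d+3)}\qquad(j\ne k).
\]
Consequently,
\[
\frac{d(d-1)}{(d+1)(d+2)}\,c_0=c_0+c_1+c_2=\E h(e_0)^2=\frac{d^2(d-1)}{(d+1)^2(d+2)(d+3)},
\]
which gives the stated value of $c_0$.
\end{proof}

\subsection{The semicircle law}
For $\varphi\in\{1,\rho\}$, let
$\sigma_\varphi^N=\frac1d\sum_k\varphi(\frac kN)\delta_{\lambda_k}$, and let
$\sigma_\varphi$ be the image of $\frac12\varphi(k)\,dk$ under $\nu$. The density
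of $\sigma_\varphi$ is $\frac1{2\pi}\varphi(\nu^{-1}(E))(4-E^2)_+^{1/2}$. Since
$\nu^{-1}$ is Lipschitz, this density is bounded and $\frac12$-H\"older on $\R$.

\begin{lemma}\label{l:count}
If $f\in C^1(\R)$ tends to zero at infinity, then
\[
\Bigl|\int f\,d\sigma_\varphi^N-\int f\,d\sigma_\varphi\Bigr|\lesssim N^{-2/3}\|f'\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $n_N(E)=\frac1d\#\{k:\lambda_k\le E\}$ and $n(E)=\sigma((-\infty,E])$. Since the
eigenvalues are ordered and $\varphi$ is Lipschitz,
\[
\sigma_\varphi^N((-\infty,E])=\frac12\int_{-1}^{2n_N(E)-1}\varphi+O(N^{-1}),\qquad
\sigma_\varphi((-\infty,E])=\frac12\int_{-1}^{2n(E)-1}\varphi.
\]
By \eqref{regular}, these differ by $O(N^{-2/3})$. Now integrate by parts.
\end{proof}

As a consequence, we have a large sieve inequality for the eigenvalues.

\begin{corollary}\label{c:sieve}
For all $x\in\C^d$, we have
$\int_0^t\bigl|\sum_kx_ke^{-is\lambda_k}\bigr|^2\,ds\lesssim d\,|x|^2$.
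\end{corollary}

\begin{proof}
Let $\|u\|_{L^2[0,t]}=1$ and $\widehat u(E)=\int_0^tu(s)e^{-isE}\,ds$. By
Plancherel's theorem, $f=|\widehat u|^2$ satisfies $\|f\|_{L^1}\lesssim1$ and
$\|f'\|_{L^1}\lesssim t\le N^{2/3}$. Lemma~\ref{l:count} with $\varphi=1$ gives
$\sum_k|\widehat u(\lambda_k)|^2\lesssim d$, which is the dual of the claim.
\end{proof}

\section{The leading order terms}\label{s:LOT}

We first average $\cI_Z$ over the eigenvectors. Write
$\Omega=\lambda_k-\lambda_\ell+\lambda_m-\lambda_n$, and let
\[
F_t(E)=\frac{1-\cos(tE)}{\pi tE^2}=\frac1{\pi t}\int_0^t\!\!\int_0^s\cos\bigl((s-r)E\bigr)\,dr\,ds
\]
be the Fej\'er kernel. It satisfies $\int F_t=1$, $\|F_t'\|_{L^1}\lesssim t$, and
$\int|E|^{1/2}F_t(E)\,dE\lesssim t^{-1/2}$.

\begin{lemma}\label{l:sum}
We have
\[
\E\,\cI_Z=\frac{4\pi g^2t}{d^4}\sum_{k,\ell,m,n}\zeta_kF_t(\Omega)
\bigl[\rho_\ell\rho_m\rho_n-\rho_k\rho_m\rho_n+\rho_k\rho_\ell\rho_n-\rho_k\rho_\ell\rho_m\bigr]
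+O\Bigl(\frac{g^2t^2}d\Bigr).
\]
\end{lemma}

\begin{proof}
Below, $\partial_\tau$ is always evaluated at $\tau=0$. Consider the real
polynomial
\[
q_s(x)=2\Re\ip{Zx}{\cN_s(x,x,x)}=g\,\partial_\tau h_s(e^{i\tau Z}x).
\]
Differentiating the definition of $\cI_Z$ in $t$ gives $q_t(b)+Dq_t(b)[w_1(t)]$,
where $Dq_t$ is the real differential. Since
$w_1(s)=-ig\int_0^s\bar\partial h_r(b)\,dr$, it follows that
\[
\cI_Z=\int_0^tq_s(b)\,ds+2g\int_0^t\!\!\int_0^s\Im\sum_\ell
\frac{\partial q_s}{\partial x_\ell}(b)\,\frac{\partial h_r}{\partial\bar x_\ell}(b)\,dr\,ds.
\]
The first term has mean zero by Lemma~\ref{l:h}. With
$\mathcal D=\sum_\ell\partial_{x_\ell}\partial_{\bar y_\ell}$, we therefore have
\begin{equation}\label{second}
\E\,\cI_Z=2g^2\int_0^t\!\!\int_0^s\partial_\tau\Im\Bigl(\mathcal D\,
\E\bigl[h_s(e^{i\tau Z}x)h_r(y)\bigr]\Bigr)\Big|_{x=y=b}\,dr\,ds.
\end{equation}

The expectation in \eqref{second} is given by \eqref{cov} with $\xi=\ip y{Ux}$,
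where $U=e^{i\tau Z-i(s-r)\Lambda}$. As $\bar\xi$ depends only on $\bar x$ and $y$,
it is a constant for $\mathcal D$. At $x=y=b$ we find
\begin{align*}
\mathcal D|\xi|^4&=2\bar\xi^2\bigl(\xi\tr U+\ip b{U^2b}\bigr),\\
\mathcal D\bigl(|\xi|^2|x|^2|y|^2\bigr)&=\bar\xi\,|b|^2\bigl(|b|^2\tr U+3\xi\bigr),\\
\mathcal D\bigl(|x|^4|y|^4\bigr)&=4|b|^6.
\end{align*}
The coefficients of these three terms in \eqref{cov} are $d^{-1}+O(d^{-2})$,
$O(d^{-2})$, and $O(d^{-3})$. The quantities $\xi$, $\ip b{U^2b}$, and
$d^{-1}\tr U$ are $O(1)$, as are their $\tau$-derivatives. So, up to an error
$O(1/d)$, the integrand in \eqref{second} equals
\begin{align*}
2\,\partial_\tau\Im\Bigl(\frac{\tr U}d\,\xi\bar\xi^2\Bigr)
&=\frac2{d^4}\,\partial_\tau\Im\sum_{k,\ell,m,n}\rho_\ell\rho_m\rho_n\,
e^{i\tau(\zeta_k-\zeta_\ell+\zeta_m-\zeta_n)-i(s-r)\Omega}\\
&=\frac2{d^4}\sum_{k,\ell,m,n}\rho_\ell\rho_m\rho_n\,(\zeta_k-\zeta_\ell+\zeta_m-\zeta_n)\cos\bigl((s-r)\Omega\bigr).
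\end{align*}
We integrate in $r$ and $s$. To finish, we relabel the terms containing
$\zeta_\ell$, $\zeta_m$, and $\zeta_n$ by the permutations $(k\,\ell)(m\,n)$,
$(k\,m)$, and $(k\,n)(\ell\,m)$, respectively. Each of these preserves $|\Omega|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:LOT}]
Let $\varphi_1,\varphi_2,\varphi_3\in\{1,\rho\}$, and denote the reflection of a
measure by a check. Define the densities
\[
G^N=F_t*\sigma^N_{\varphi_1}*\check\sigma^N_{\varphi_2}*\sigma^N_{\varphi_3},\qquad
G=\sigma_{\varphi_1}*\check\sigma_{\varphi_2}*\sigma_{\varphi_3}.
\]
Then $G$ is bounded and $\frac12$-H\"older, and
\begin{align}
G^N(\lambda_k)&=\frac1{d^3}\sum_{\ell,m,n}F_t(\Omega)\,
\varphi_1(\tfrac\ell N)\varphi_2(\tfrac mN)\varphi_3(\tfrac nN),\notag\\
G(\nu(\kappa))&=\frac18\int_{[-1,1]^3}\delta\bigl(\nu(\kappa)-\nu(\ell)+\nu(m)-\nu(n)\bigr)
\varphi_1(\ell)\varphi_2(m)\varphi_3(n)\,d\ell\,dm\,dn.\label{G}
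\end{align}
Replacing the three measures one at a time using Lemma~\ref{l:count}, we get
$\|G^N-F_t*G\|_{L^\infty}\lesssim tN^{-2/3}$. The H\"older continuity of $G$ and
\eqref{regular} then give
\[
\bigl|G^N(\lambda_k)-G(\nu(\tfrac kN))\bigr|\lesssim tN^{-2/3}+t^{-1/2}+N^{-1/4}\lesssim N^{-\epsilon/2}.
\]
Apply this to each of the four terms in Lemma~\ref{l:sum}. Since
$4\pi/8=\pi/2$ and $t/d\le N^{-\epsilon}$, the proposition follows.
\end{proof}

\section{The approximate solution}\label{s:app}

In this section we deduce Proposition~\ref{p:app} from Proposition~\ref{p:lin}.
We work in the Banach space of paths with $y(0)=0$ and $\|y\|_\alpha<\infty$.
Expanding \eqref{Duhamel} gives
\[
\Phi(y)=w_1+3\int_0^\cdot\dot K^{b,b}y\,dr+\int_0^\cdot\bigl[3\cN_r(b,y,y)+\cN_r(y,y,y)\bigr]\,dr.
\]
We apply Lemma~\ref{l:Young} to the linear term and \eqref{trivial} to the others.
Whenever $M(y),M(z)\le L$, this gives
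\begin{equation}\label{Lip}
\|\Phi(y)-\Phi(z)\|_\alpha\le\Gamma(L)\,\|y-z\|_\alpha,\qquad
\Gamma(L)=C\Bigl(\|K^{b,b}\|_\alpha+gtL\bigl(M(b)+L\bigr)\Bigr).
\end{equation}
By Proposition~\ref{p:lin} and Lemma~\ref{l:deloc},
\begin{equation}\label{small}
L\prec\eta\qquad\text{implies}\qquad\Gamma(L)\prec\eta+gt\eta=\theta.
\end{equation}

Our approximate solutions are the Picard iterates $w_0=0$, $w_{n+1}=\Phi(w_n)$.

\begin{lemma}\label{l:Picard}
For each fixed $n\ge0$, we have $\|w_n\|_\alpha+M(w_n)\prec\eta$ and
$\|w_{n+1}-w_n\|_\alpha\prec\theta^n\eta$.
\end{lemma}

\begin{proof}
By \eqref{B}, the map $\cN_s$ is a polynomial of degree at most $4$ in the entries
of $\Psi$ and $\bar\Psi$, and it is unchanged by permuting the rows of $\Psi$. By
\eqref{trivial}, its norm is at most $3gd$. It follows by induction that every
$w_n$ is admissible.

As $w_1=K^{b,b}b$, the case $n=0$ follows from Proposition~\ref{p:lin}. Suppose
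that the lemma holds for $n-1$. Then $\|w_n\|_\alpha\prec\eta$ by the triangle
inequality, and hence $M(w_n)\prec\eta$ by Lemma~\ref{l:deloc}. Now \eqref{Lip}
and \eqref{small}, with $L=M(w_n)+M(w_{n-1})$, give
\[
\|w_{n+1}-w_n\|_\alpha\le\Gamma(L)\|w_n-w_{n-1}\|_\alpha\prec\theta^n\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:app}]
Fix an integer $n\ge1+2/\epsilon$. By \eqref{params} and Lemma~\ref{l:Picard}, we
have $\|\Phi(w_n)-w_n\|_\alpha\prec\theta\eta/d$. Consider the ball
\[
\mathcal B=\bigl\{y:\ y(0)=0,\ \|y-w_n\|_\alpha\le\theta\eta/\sqrt d\,\bigr\}.
\]
Every $y\in\mathcal B$ satisfies $M(y)\le L$, where $L=M(w_n)+\theta\eta\prec\eta$.
By \eqref{small} and \eqref{params}, for any $D$ we have
\[
\Gamma(L)\le\tfrac12\qquad\text{and}\qquad\|\Phi(w_n)-w_n\|_\alpha\le\tfrac12\theta\eta/\sqrt d
\]
outside an event of probability $O_D(N^{-D})$. When these bounds hold, $\Phi$ is a
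contraction of $\mathcal B$ into itself. Its fixed point is $w$, by uniqueness for
\eqref{Duhamel}. Thus $M(w)\le L$ and $\|w-w_n\|_\alpha\le\theta\eta$. Since
Lemma~\ref{l:Picard} gives $\|w_n\|_\alpha\prec\eta$ and
$\|w_n-w_1\|_\alpha\prec\theta\eta$, the proposition follows.
\end{proof}

\section{The linearized operator around the free solution}\label{s:lin}

It remains to prove Proposition~\ref{p:lin}. Fix $y,z$ as in its statement and an
interval $I\subseteq[0,t]$. Let
\[
S=i\int_I\cN_s(y,z,\cdot)\,ds,\qquad\text{so that}\qquad
\Re\ip{x'}{Sx}=\int_IB_s(x',y,z,x)\,ds.
\]
We regard $S$ as a real symmetric matrix on $\C^d\cong\R^{2d}$. Polarizing
\eqref{eigen} shows that
\begin{equation}\label{eigenS}
\Delta S=-4(d+1)S.
\end{equation}
Let
\[
W_0=\max_kM(e_k)=\sqrt d\max_{j,k}|\psi_{jk}|\qquad\text{and}\qquad W=W_0M(y)M(z).
\]
We always have $W\lesssim d^{3/2}$, and Lemma~\ref{l:deloc} gives $W\prec1$. The
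square-root gain in time comes from the following deterministic bound.

\begin{lemma}\label{l:var}
As symmetric matrices, $\sum_X(\partial_XS)^2\le Cd\,g^2|I|\,W^2\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
Each basis element $X$ acts only on a set $J=J(X)$ of one or two coordinates. For
$v\in\C^d$, write $|v_J|^2=\sum_{j\in J}|v_j|^2$. For any fixed vector $x$ we have
$\partial_X\wt x=X\wt x$. This vanishes outside $J$, and its entries are at most
$|\wt x_J|$. Differentiating \eqref{B}, we get
\[
\bigl|\Re\ip{x'}{(\partial_XS)x}\bigr|\lesssim g\,M(y)M(z)\int_I|\wt x'_J(s)|\,|\wt x_J(s)|\,ds.
\]
By Corollary~\ref{c:sieve}, for every $j$,
\[
\int_I|\wt x'_j(s)|^2\,ds\lesssim d\sum_k|\psi_{jk}x'_k|^2\le W_0^2|x'|^2.
\]
Applying the Cauchy--Schwarz inequality and taking the supremum over $|x'|=1$
gives
\[
|(\partial_XS)x|^2\lesssim g^2W^2\int_I|\wt x_J(s)|^2\,ds.
\]
Now sum over $X$. Each coordinate lies in $2d-1$ of the sets $J(X)$, and
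$|\wt x(s)|=|x|$. Hence $\sum_X|(\partial_XS)x|^2\lesssim d\,g^2W^2|I|\,|x|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Let $p\ge2$ be an integer and write $S_X=\partial_XS$. Using \eqref{eigenS} and
integrating by parts,
\[
4(d+1)\,\E\tr S^{2p}=-\E\tr\bigl(S^{2p-1}\Delta S\bigr)
=\sum_X\sum_{m=0}^{2p-2}\E\tr\bigl(S^mS_XS^{2p-2-m}S_X\bigr).
\]
In an orthonormal eigenbasis of $S$, with eigenvalues $s_j$, the weighted AM--GM
inequality and the symmetry of $S_X$ give
\[
\tr\bigl(S^mS_XS^{2p-2-m}S_X\bigr)=\sum_{j,k}s_j^ms_k^{2p-2-m}(S_X)_{jk}^2\le\tr\bigl(S^{2p-2}S_X^2\bigr).
\]
By Lemma~\ref{l:var} and H\"older's inequality, it follows that
\[
\E\tr S^{2p}\le Cp\,g^2|I|\,\E\bigl[W^2\tr S^{2p-2}\bigr]
\le Cp\,g^2|I|\,\bigl(2d\,\E W^{2p}\bigr)^{1/p}\bigl(\E\tr S^{2p}\bigr)^{1-1/p}.
\]
Thus $\E\|S\|_{\op}^{2p}\le2d\,(Cp\,g^2|I|)^p\,\E W^{2p}$. Since $p$ is arbitrary,
Markov's inequality gives
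\[
\|S\|_{\op}\prec g|I|^{1/2}.
\]

By a union bound, this estimate holds simultaneously for the $O(t^2)$ intervals
with integer endpoints. In addition, \eqref{trivial} gives
$\|S\|_{\op}\le3gM(y)M(z)|I|$ for every $I$, which we use when $|I|\le1$. Any
longer interval is the union of an interval with integer endpoints and two
intervals of length at most $1$. As $\frac12<\alpha<1$, we conclude that
\[
\sup_{0\le r<s\le t}\frac{\|K^{y,z}(s)-K^{y,z}(r)\|_{\op}}{(s-r)^\alpha}\prec g.
\]
Multiplying by $t^\alpha$ gives $\|K^{y,z}\|_\alpha\prec\eta$.
\end{proof}

\end{document}
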